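\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\fPair}{\mathbf{fPair}}
\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\Virt}{\mathbf{Virt}}
\newcommand{\Prof}{\mathbb{P}\mathsf{rof}}
\newcommand{\K}{\mathcal{K}}
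\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Dt}{\Delta_{\top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\real}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diag}{diag}

\title{A completeness theorem for generalized multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A full subcategory of a category with algebraic structure inherits the
structure of a generalized multicategory.  We prove the converse for
every finitary algebraic theory of structured categories or
$\infty$-categories: each generalized multicategory is a full
subcategory of the algebra that it generates.  The monad need not be
cartesian, and it need not extend to profunctors.  It follows that
generalized multicategories have a universal property which refers only
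to the algebras, and that the algebras are exactly the representable
generalized multicategories, over which they are lax-idempotently
monadic.  The embedding theorem fails for theories with an operation of
countable arity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C$ be a monoidal category and $A$ any collection of its objects.
Although $A$ need not be closed under the tensor product, we can still
speak of morphisms $a_1\otimes\dots\otimes a_n\to a$ between objects of
$A$, and we can substitute them into one another.  In other words, $A$
is a \emph{multicategory}.  No further laws hold in general, because
every multicategory arises in this way from its monoidal envelope.  The
axioms for a multicategory are thus \emph{complete} for full
subcategories of monoidal categories, and this is perhaps the best
reason to believe that they are the right axioms.

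In a \emph{generalized multicategory}, the source of a morphism is a
term for some other monad $T$.  The idea goes back to
Burroni~\cite{Bur71}.  Its many variants were brought together by
Cruttwell and Shulman~\cite{CS10}, who take $T$ to be a monad on a
virtual equipment, such as that of categories and profunctors, and call
the resulting structures \emph{virtual $T$-algebras}.  Any full
subcategory of a $T$-algebra is a virtual $T$-algebra.

This leaves three basic questions.  First, are the axioms complete: does
every virtual algebra embed in an algebra?  Second, do the algebras
determine the virtual algebras?  The definition in~\cite{CS10} depends
on an extension of $T$ to an equipment, an ambiguity pointed out in \S8
of that paper, and it passes through a Kleisli construction for which
the authors know no universal property \cite[Remark~4.2]{CS10}.  For
some familiar structures, such as categorical groups, there is no
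suitable extension to profunctors at all.  Third, are the algebras
monadic over the virtual algebras, by a lax-idempotent monad?  This is
the precise form of Hermida's proposal~\cite{Her01} to trade coherent
structure for universal properties.  A general theorem of this kind is
deferred in \cite[\S9]{CS10} to a sequel.

Positive answers are known when $T$ has good exactness properties.
Hermida~\cite{Her00,Her01} and Leinster~\cite{Lei04} work with cartesian
monads.  Weber~\cite{Web15} and \v{S}t\v{e}p\'an~\cite{Ste25} describe
the relevant free algebras, under related hypotheses, as codescent
objects in the sense of~\cite{Lac02}.  For $\infty$-operads there is
Lurie's envelope~\cite{HA}, which has been studied further
in~\cite{HK24,AB26}, and extended to algebraic patterns in~\cite{BHS22}
and to enriched operads in~\cite{Zet26}.  In these settings a morphism
of the envelope is a single layer of multimorphisms placed side by side,
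and exactness is what allows two layers to be merged into one.

Exactness is a severe restriction.  Roughly speaking, it asks that the
equations of the theory neither duplicate nor discard variables, so it
excludes the distributive law of a rig category and the inverse law of a
categorical group.  Without it, a morphism of the envelope may need
arbitrarily many layers (Remark~\ref{rmk:layers}), and it is not clear
that passing to the envelope will neither create nor identify
multimorphisms.  Day convolution is no substitute, since nonlinear
equations do not in general pass even from an algebra to its power
set~\cite{Gau57}.  Indeed, for partial algebras the analogous embedding
theorem holds only under an extra saturation axiom~\cite{HM03}.

Our purpose is to show that no exactness is needed.  We work with an
arbitrary \emph{doctrine}, by which we mean a many-sorted theory with
finite products whose models are structured $\infty$-categories.
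Noninvertible 2-cells and arbitrary equations are allowed.  For every
doctrine we define virtual algebras, by a homotopy coherent form of
Burroni's axioms based on the nerve of Fujii and Lack~\cite{FL25}, and
we answer all three questions.
\begin{enumerate}
\item Every virtual algebra is a full subcategory of the algebra that it
  generates (Theorem~\ref{thm:complete}).
\item The $\infty$-category of virtual algebras is obtained from that of
  algebras equipped with a full subcategory $A$ by inverting the maps
  which are equivalences on $A$ and on the spaces of morphisms
  $\omega(a_1,\dots,a_n)\to a$, for all operations $\omega$
  (Theorem~\ref{thm:universal}).
\item Algebras are the same as representable virtual algebras, and are
  lax-idempotently monadic over all virtual algebras
  (Theorems~\ref{thm:rep} and~\ref{thm:monadic}).
\end{enumerate}
To our knowledge, (i) is new even for Burroni's $T$-categories over a
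finitary monad on $\Set$.  Table~\ref{tab:egs} lists some examples.

\begin{table}
\centering\small
\begin{tabular}{lll}
\textbf{Algebra} & \textbf{Source of a morphism} & \textbf{Virtual algebra}\\
\hline
Monoidal $\infty$-category & List & Nonsymmetric $\infty$-operad\\
Symmetric monoidal $\infty$-category & Finite family & $\infty$-operad\\
$\mathcal O$-monoidal $\infty$-category & Labelled operation of $\mathcal O$
  & $\infty$-operad over $\mathcal O$\\
$\infty$-category with finite products & Context & Many-sorted Lawvere theory\\
Rig $\infty$-category & Polynomial & Virtual rig $\infty$-category\\
Model of a Lawvere theory & Term & Homotopy coherent $T$-category\\
\end{tabular}
\caption{Some doctrines.  The first four rows are identified with known
  notions in the appendix.}
\label{tab:egs}
\end{table}

After recalling doctrines in \S\ref{sec:doctrines}, we isolate the main
idea in \S\ref{sec:real}.  The envelope of a virtual algebra $M$ is
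generated by a simplicial object $TM_\bullet$ which satisfies no Segal
condition, and we have no useful description of most of its morphisms.
However, Burroni's axioms say that the multimorphisms with a fixed
target $a$ form a \emph{right fibration} over $TM_\bullet$.  A right
fibration over any simplicial object descends to the category that it
generates, and an extra degeneracy shows that this one is represented by
$a$.  So we can compute exactly those mapping spaces that we need.  The
only property of the doctrine used here is that its arities are finite,
which ensures that the generated category is again an algebra.

In \S\ref{sec:virtual} we define virtual algebras, and construct the
virtual algebra underlying a full subcategory by a small object
argument, which takes care of all the coherence.  We prove (i) and (ii)
in \S\ref{sec:complete}, and (iii) in \S\ref{sec:rep}.  In
\S\ref{sec:infinitary} we show that (i) is false for a theory with one
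operation of countable arity.

Comparisons with earlier definitions are collected in the appendix.  In
particular, we prove the embedding theorem there for the $T$-monoids
of~\cite{CS10}, for every normal monad on profunctors whose underlying
2-monad is strongly finitary.  Our setting does not contain all of
theirs.  We do not treat enrichment, infinitary monads such as the
ultrafilter monad, or essentially algebraic ones such as the free
category monad.  Also, the universal property in (ii) concerns the
generalized multicategories themselves, and not the intermediate Kleisli
construction.

\section{Doctrines}\label{sec:doctrines}

From now on \emph{category} means $\infty$-category, $\Cat$ is the
category of small categories, and a \emph{2-category} is a category
enriched in $\Cat$.  We say \emph{ordinary} when we mean the classical
notions.  Full subcategories are closed under equivalence, and $C(x,y)$
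denotes a mapping space.  Our general reference is~\cite{HTT}.

The structures that concern us are given by functors $C^n\to C$, natural
transformations between their composites, and equations or higher
coherences.  As usual, we package these in a 2-dimensional Lawvere
theory; see~\cite{KL93} for the ordinary case, and \cite{GGN15,Per26}
for higher ones.

\begin{definition}
A \textbf{doctrine} consists of a small 2-category $\calL$ with finite
products, a small category $B$, and a functor $B\to\calL$ such that
every object of $\calL$ is a finite product of objects in its image.
The objects of $B$ are the \textbf{sorts}, and the 1-cells
$\omega\colon b_1\times\dots\times b_n\to b$, where $b$ and the $b_k$
are sorts, are the \textbf{operations}.  An \textbf{algebra} is a
2-functor $\calL\to\Cat$ preserving finite products.
\end{definition}

We fix a doctrine, write $\Alg$ for the 2-category of its algebras, and
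put $\K=\Fun(B,\Cat)$.  The category $\Alg$ is an accessible
localization of the category of all 2-functors $\calL\to\Cat$, so it is
presentable.  Its limits, cotensors and sifted colimits are computed
pointwise.  The restriction $U\colon\Alg\to\K$ is conservative and has a
left adjoint $F$.  We write $T=UF$ for the induced monad and $\eta$ for
its unit.  Properties of maps in $\K$, such as being fully faithful, are
meant at each sort, and we usually leave the sort out of the notation.

\begin{lemma}\label{lem:terms}
Every object of $TA$ is equivalent to one of the form
$\omega(\eta a_1,\dots,\eta a_n)$, where $\omega$ is an operation and
the $a_k$ are objects of $A$.
\end{lemma}
\begin{proof}
These objects are closed under the operations, so they span a full
subalgebra of $FA$.  Since $\eta$ factors through this subalgebra, its
inclusion has a section.
\end{proof}

Algebras make sense in any 2-category with finite products, and we will
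twice use the following way of transporting them.

\begin{lemma}\label{lem:transport}
Let $\mathcal X$ be a 2-category with finite products, and let
$G\colon\mathcal X\to\Cat$ be a 2-functor which preserves finite
products and has a right 2-adjoint $H$.  Then composition with $G$ and
$H$ gives an adjunction between algebras in $\mathcal X$ and $\Alg$.
\end{lemma}
\begin{proof}
It gives an adjunction between the categories of all 2-functors out of
$\calL$, and both $G$ and $H$ preserve finite products.
\end{proof}

\begin{examples}\label{eg:doctrines}
Any ordinary Lawvere theory is a doctrine, as is any
$\infty$-categorical one.  This includes the theories of symmetric
monoidal categories and of rig categories~\cite{GGN15}, and that of
$\mathcal O$-monoidal categories for an $\infty$-operad $\mathcal O$.

Noninvertible 2-cells give further examples.  A category has finite
products just when $C\to1$ and $C\to C\times C$ have right adjoints.  So
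we obtain the doctrine of finite products by attaching two copies of the
free adjunction~\cite{RV16} to the theory of one object.  Finite
coproducts are dual, and by combining the two and inverting a 2-cell we
obtain the doctrine of distributive categories.
\end{examples}

\begin{example}
Here is a doctrine which the equipment of profunctors does not
accommodate.  A functor $f\colon A\to A'$ of ordinary categories is
fully faithful just when the hom-profunctor of $A$ is the restriction of
that of $A'$.  A normal monad on profunctors preserves hom-profunctors
and restrictions \cite[\S\S5,~7]{CS10}, and so it preserves fully
faithful functors.  Now let $T$ be the 2-monad for group objects in
ordinary categories, and include the discrete category $\{a,b\}$ in the
cospan $a\to c\leftarrow b$.  The category $T\{a,b\}$ is discrete.  But
a group object in categories is a groupoid, so $a$ and $b$ become
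isomorphic in the free algebra on the cospan.  Hence $T$ has no normal
extension to profunctors.
\end{example}

\section{Realization}\label{sec:real}

In this section we study the category generated by a simplicial object
$X\colon\Delta^{\op}\to\Cat$.  Its \textbf{realization}, or codescent
object, is the weighted colimit
\[
\real X=\int^{[n]\in\Delta}X_n\times[n].
\]
Thus $\real-$ is left 2-adjoint to $C\mapsto C^{[\bullet]}$.
Informally, we start with $X_0$, adjoin a morphism for each object of
$X_1$, adjoin a commutative triangle for each object of $X_2$, and so
on.

Let $\tau$ be the functor from simplicial spaces to $\Cat$ which is left
adjoint to the complete Segal nerve.  It preserves finite
products~\cite{Rez01}.  We regard $X$ as a bisimplicial space, with
$X_{n,m}=\Map([m],X_n)$.

\begin{lemma}\label{lem:real}
There is a natural equivalence $\real X\simeq\tau\diag X$.  In
particular, $X_0\to\real X$ is essentially surjective, and realization
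preserves finite products.  The functor $C\mapsto C^{[\bullet]}$ from
algebras to simplicial algebras has a left adjoint, which is computed by
realization at each sort.
\end{lemma}
\begin{proof}
The functors on bisimplicial spaces sending $Z$ to
$\int^{n}\tau(Z_{n,\bullet})\times[n]$ and to $\tau\diag Z$ both
preserve colimits.  On representables both are given by
$([n],[m])\mapsto[n]\times[m]$, so they agree.  The nerve, the diagonal
and $\tau$ all preserve finite products, and the last statement follows
from Lemma~\ref{lem:transport}.
\end{proof}

We will use the following standard \emph{criterion for reflections},
valid in any 2-category.  Suppose that $ri\simeq1$, and that
$u\colon1\to ir$ is a 2-cell for which $ru$ and $ui$ are invertible.
Then $u$ is the unit of an adjunction $r\dashv i$ with invertible
counit.

Recall that a map $p\colon Q\to Z$ of simplicial spaces is a
\textbf{right fibration} if the maps $Q_n\to Z_n\times_{Z_0}Q_0$ given
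by the last vertex are equivalences.  Nothing is assumed about $Z$.  The
first paragraph of the next proof is well known (see~\cite{Ras17}), and
we include it for convenience.

\begin{lemma}\label{lem:rfib}
Let $p\colon Q\to Z$ be a right fibration of simplicial spaces, and let
$q\in Q_0$.  Let $h\colon Q\times\Delta^1\to Q$ be a homotopy from the
identity to the constant map at $q$, which is constant on $q$.  Write
$h_x\colon x\to q$ for its edge at $x\in Q_0$.  Then for each
$z\in Z_0$, the map $x\mapsto p(h_x)$ is an equivalence from the fibre
of $Q_0$ over $z$ to $(\tau Z)(z,pq)$.
\end{lemma}
\begin{proof}
A map to $Z$ is a right fibration just when its pullback along each
$\Delta^n\to Z$ is one.  By descent, the category of right fibrations
over $Z$, as a functor of $Z$, therefore takes colimits to limits.  So
does the category of presheaves on $\tau Z$.  There is a natural functor
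from the latter to the former, which pulls back the nerve of the
category of elements to $Z$.  It is an equivalence when $Z=\Delta^n$, by
straightening, since a right fibration over a complete Segal space is
itself a complete Segal space.  Hence it is an equivalence for all $Z$.

Let $G$ be the presheaf corresponding to $Q$, so that $G(z)$ is the
fibre of $Q_0$ over $z$.  For any presheaf $G'$, a map $G\to G'$ is a
section of the pullback of $G'$ to $Q$.  Thus $\Map(G,G')$ is the limit
of $G'$ over $(\tau Q)^{\op}$.  The criterion for reflections, applied
to $\tau h$, shows that $q$ is terminal in $\tau Q$.  So evaluation at
$q$ is an equivalence $\Map(G,G')\to G'(pq)$, which means that $G$ is
represented by $pq$ with universal element $q$.  Finally, the edge $h_x$
exhibits $x$, naturally in $x$, as the restriction of $q$ along
$p(h_x)$.  So $x\mapsto p(h_x)$ is a section of the equivalence
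$(\tau Z)(z,pq)\to G(z)$.
\end{proof}

Let $\Dt\subset\Delta$ be the subcategory with all objects, and with
those maps that preserve the top element.  Note that $[0]$ is both
initial and terminal in $\Dt$.  Suppose given a simplicial object $X$, a
functor $M$ on $\Dt^{\op}$, and a map $\varphi\colon M\to X|_{\Dt}$.  We
define the \textbf{source} and \textbf{target} maps
\[
s=d_n\varphi\colon M_n\to X_{n-1}
\qquad\text{and}\qquad
t\colon M_n\to M_0,
\]
the second being induced by the top element.  There are commutative
squares
\begin{equation}\label{eq:segal}
\vcenter{\xymatrix{
M_{n+1}\ar[r]\ar[d]_s & M_1\ar[d]^s\\
X_n\ar[r] & X_0
}}
\end{equation}
whose horizontal maps are induced by $\{n,n+1\}\subset[n+1]$ and
$\{n\}\subset[n]$.

\begin{proposition}\label{prop:key}
Let $X$ and $M$ as above take values in $\Cat$, and let $a\in M_0$.
Suppose that the squares~\eqref{eq:segal} are pullbacks, and that $s$
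restricts to a right fibration from the fibre of $t\colon M_1\to M_0$
over $a$ to $X_0$.  Then for every $\sigma\in X_0$, the functor
\[
M_1\xrightarrow{\ \varphi\ }X_1\longrightarrow\real X^{[1]}
\]
induces an equivalence from the fibre of $(s,t)$ over $(\sigma,a)$ to
$\real X(\sigma,\varphi a)$.
\end{proposition}
\begin{proof}
Let $M^a_n$ be the fibre of $t\colon M_n\to M_0$ over $a$.  These form a
functor $M^a$ on $\Dt^{\op}$, with $M^a_0$ a point.  Let
$c\colon\Delta\to\Dt$ be the functor that adjoins a new top element, and
put $P=M^a\circ c$, so that $P_n=M^a_{n+1}$.  The inclusions
$[n]\subset c[n]$ are natural, so the source maps form a simplicial map
$s\colon P\to X$.

The two hypotheses say that
\[
P_{n,m}\simeq X_{n,m}\times_{X_{0,m}}P_{0,m}
\qquad\text{and}\qquad
P_{0,m}\simeq X_{0,m}\times_{X_{0,0}}P_{0,0},
\]
in each case by way of the last vertex.  Taking $m=n$, we see that
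$\diag P\to\diag X$ is a right fibration.

Next we contract $P$.  For $\alpha\colon[n]\to[1]$, let $h_\alpha$ be
the endomorphism of $[n+1]$ in $\Dt$ which fixes $j\le n$ if
$\alpha(j)=0$, and sends it to $n+1$ if $\alpha(j)=1$.  For any
$f\colon[m]\to[n]$ we have $h_\alpha\circ c(f)=c(f)\circ h_{\alpha f}$.
So the $h_\alpha$ form a natural endomorphism of the composite
$\Delta_{/[1]}\to\Delta\to\Dt$, and on applying $M^a$ we obtain a
simplicial homotopy $h\colon P\times\Delta^1\to P$.

Let $q=s_0a\in P_0$.  When $\alpha$ is constant at $0$, the map
$h_\alpha$ is the identity, and when $\alpha$ is constant at $1$, it
factors through $[0]$.  Hence $h$ goes from the identity to the constant
map at $q$.  It is constant on $q$ because $[0]$ is terminal in $\Dt$.
Passing to diagonals, we can apply Lemma~\ref{lem:rfib}.  Since
$sq=\varphi a$, it shows that $x\mapsto s(h_x)$ is an equivalence from
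the fibre of $(s,t)$ over $(\sigma,a)$ to $\real X(\sigma,\varphi a)$.

It remains to identify this map.  For $x\in P_0=M^a_1$, the edge $h_x$
is the object of $P_1=M^a_2$ obtained from $x$ by the map $[2]\to[1]$
with values $0,1,1$.  That is, $h_x=s_1x$.  Therefore
$s(h_x)=d_2s_1\varphi x=\varphi x$, as required.
\end{proof}

\section{Virtual algebras}\label{sec:virtual}

To motivate the definition, consider an ordinary multicategory, and let
$M_n$ be its set of composable trees of height $n$.  We can remove the
layer furthest from the root, compose two adjacent layers, or insert a
layer of identities, and this makes $M$ a functor on $\Dt^{\op}$.  If we
remove the root, however, we are left with a \emph{list} of trees.  So
it is the free monoids on the sets $M_n$ that form a simplicial object.
Fujii and Lack~\cite{FL25} show that Burroni's $T$-categories can be
described in this way for any monad on an ordinary category with
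pullbacks.  Their description makes equally good sense in our setting.

Let $\calP$ be the category of triples $(M,X,\varphi)$, where
\[
M\colon\Dt^{\op}\to\K,\qquad X\colon\Delta^{\op}\to\Alg,\qquad
\varphi\colon M\to UX|_{\Dt}.
\]
By transposing $\varphi$ to a map $FM\to X|_{\Dt}$, we see that $\calP$
is the comma category of two cocontinuous functors between presentable
categories.  So it is presentable, and its colimits are computed
separately in $M$ and in $X$.

\begin{definition}\label{def:virtual}
A \textbf{$T$-simplicial object} is a triple for which $FM\to X|_{\Dt}$
is an equivalence.  We then have $UX_n=TM_n$, and we denote the triple
simply by $M$.  Write $A=M_0$.  We call $M$ a
\textbf{$T$-multicategory} if
\begin{enumerate}
\item the maps $M_{n+1}\to TM_n\times_{TA}M_1$ given
  by~\eqref{eq:segal} are equivalences, and
\item $(s,t)\colon M_1\to TA\times A$ is a two-sided discrete fibration.
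\end{enumerate}
Its fibres are then the values of a functor $M(\sigma,a)$ to spaces,
contravariant in $\sigma\in TA$ and covariant in $a\in A$.  We say that
$M$ is \textbf{normalized}, or is a \textbf{virtual algebra}, if the
maps $A(a',a)\to M(\eta a',a)$ given by acting on the identity $s_0a'$
are equivalences.  We write $\Virt\subset\Mult$ for the resulting full
subcategories of $\calP$.
\end{definition}

Condition (i) is Burroni's, while (ii) and normalization are taken from
\cite{Her01,CS10}.  Two-sided discrete fibrations are called
bifibrations in \cite[\S2.4.7]{HTT}.  We need three facts about them:
comma categories are examples; the fibre over each $a\in A$ is a right
fibration over $TA$; and a map between two of them over the same base is
an equivalence if it is so on every fibre.

Composition in $M$ is given by $d_1\colon M_2\to M_1$.  Explicitly,
suppose that $\omega$ is an operation, that $u_k\in M(\sigma_k,a_k)$,
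and that $v\in M(\omega(\eta a_1,\dots,\eta a_n),a)$.  Then $v$ and the
object $\omega(\eta u_1,\dots,\eta u_n)$ of $TM_1$ determine an object
of $M_2$, whose image is a composite
\begin{equation}\label{eq:composite}
v\circ\omega(u_1,\dots,u_n)\in M(\omega(\sigma_1,\dots,\sigma_n),a).
\end{equation}

\begin{example}
In a virtual rig category the source of a morphism is a polynomial in
the objects.  A morphism $a(b+c)\to d$ is the same as a morphism
$ab+ac\to d$.  So we may compose it with two \emph{different} morphisms
into $a$, one for each occurrence.
\end{example}

We now make precise the claim that a full subcategory of an algebra is a
virtual algebra.

\begin{definition}
A \textbf{pair} $(A,C)$ consists of an object $A$ of $\K$, an algebra
$C$, and a map $i\colon A\to UC$.  It is \textbf{full} if $i$ is fully
faithful.  We write $\fPair\subset\Pair$ for the categories of full
pairs and of all pairs.  The \textbf{envelope} of a triple
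$(M,X,\varphi)$ is the pair
\[
\Env(M,X,\varphi)=(M_0,\real X),
\]
with structure map $M_0\to UX_0\to U\real X$.
\end{definition}

Like $\calP$, the category $\Pair$ is presentable, with colimits
computed separately in each component.  For any pair, $i$ extends to an
algebra map $FA\to C$.  We write $C(\sigma,a)$ for the space of
morphisms between the images in $C$ of $\sigma\in TA$ and $a\in A$, and
$TA\downarrow A$ for the corresponding comma category.

To organize these spaces into a $T$-multicategory, call a map
$(M,X)\to(N,Y)$ in $\calP$ \textbf{cartesian} if the square
\[
\xymatrix{
M_n\ar[r]\ar[d]_s & N_n\ar[d]^s\\
UX_{n-1}\ar[r] & UY_{n-1}
}
\]
is a pullback for every $n\ge0$.  For $n=0$ the objects in the bottom
row are taken to be terminal, so the condition is that $M_0\simeq N_0$.

\begin{lemma}\label{lem:coreflect}
Every object of $\calP$ receives a cartesian map from a $T$-simplicial
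object, and such a map is a coreflection into $T$-simplicial objects.
\end{lemma}
\begin{proof}
Let $K\in\K$ and $n\ge0$.  The functors on $\calP$ sending $(M,X)$ to
$\Map(K,UX_{n-1})$ and to $\Map(K,M_n)$ are corepresentable, and $s$ is
corepresented by the map
\begin{equation}\label{eq:cell}
(\emptyset,\ \Delta^{n-1}\cdot FK)\longrightarrow
(\Dt^n\cdot K,\ \Delta^n\cdot FK)
\end{equation}
induced by $[n-1]\subset[n]$.  Here $\Dt^n$ is the representable
presheaf on $\Dt$, the dot denotes a copower, and
$\Delta^{-1}=\emptyset$.  Let $K$ run through a small set of generators
of $\K$.  The cartesian maps are then exactly the maps right orthogonal
to all of~\eqref{eq:cell}.  So they are the right class of a
factorization system, whose left class is generated by~\eqref{eq:cell}
under composites, pushouts and colimits \cite[5.5.5.7]{HTT}.

A map $(M,X)\to(N,Y)$ determines a square
\[
\xymatrix{
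FM\ar[r]\ar[d] & FN\ar[d]\\
X|_{\Dt}\ar[r] & Y|_{\Dt}.
}
\]
The maps for which this square is a pushout are closed under composites,
pushouts and colimits.  They include the maps~\eqref{eq:cell}.  Indeed,
a map $[m]\to[n]$ either preserves the top element or factors through
$[n-1]$, so that
\[
\Delta^n|_{\Dt}=\Dt^n\amalg\Delta^{n-1}|_{\Dt}.
\]
They therefore include the whole left class.

Given $Z\in\calP$, factor the map from the initial object as
$\emptyset\to Q\to Z$.  By what we have just seen, $Q$ is a
$T$-simplicial object, and by orthogonality $\Map(Q,-)$ inverts
cartesian maps.  A cartesian map between $T$-simplicial objects is an
equivalence, by induction on $n$.  So if $Z$ is itself a $T$-simplicial
object, then $Q\simeq Z$.  Thus $\Map(Z,-)$ inverts cartesian maps for
every $T$-simplicial object $Z$, and this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:R}
The functor $\Env$ from $T$-simplicial objects to pairs has a right
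adjoint $R$.  For any pair, $R(A,C)$ is a $T$-multicategory with
\[
R(A,C)_0=A\qquad\text{and}\qquad R(A,C)_1=TA\downarrow A.
\]
Its composites~\eqref{eq:composite} are computed in $C$, and it is
normalized just when the pair is full.
\end{proposition}
\begin{proof}
On the whole of $\calP$, the functor $\Env$ has a right adjoint sending
$(A,C)$ to $(N,C^{[\bullet]})$, where $N_n=(UC)^{[n]}\times_{UC}A$ is
formed by evaluating at the top element.  This follows from
Lemma~\ref{lem:transport}, and from the fact that a map from $M$ to a
constant functor is the same as a map out of $M_0$.

Let $R(A,C)=M$ be the coreflection of this triple.  By
Lemma~\ref{lem:coreflect} we have $M_0=A$ and
$M_{n+1}=TM_n\times_{(UC)^{[n]}}N_{n+1}$.  Since
$N_{n+1}=(UC)^{[n]}\times_{UC}N_1$, it follows that
\[
M_{n+1}\simeq TM_n\times_{UC}N_1.
\]
For $n=0$ this says that $M_1=TA\downarrow A$, which gives
Definition~\ref{def:virtual}(ii).  For general $n$ it then gives
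Definition~\ref{def:virtual}(i).  Composites are computed in $C$ because
$M\to(N,C^{[\bullet]})$ is a map of triples.  Finally, the map
$A(a',a)\to M(\eta a',a)=C(ia',ia)$ is the action of $i$ on morphisms.
\end{proof}

\section{Completeness}\label{sec:complete}

We can now prove that the examples just constructed are the only ones.

\begin{theorem}\label{thm:complete}
For every doctrine and every $T$-multicategory $M$, the unit
$M\to R\Env M$ is an equivalence.  Hence $\Env$ gives fully faithful
left adjoints
\[
\Mult\to\Pair\qquad\text{and}\qquad\Virt\to\fPair.
\]
In particular, every virtual algebra is a full subcategory of an
algebra.
\end{theorem}
\begin{proof}
In degree $0$ the unit is the identity of $A=M_0$.  In degree $1$ it is
the map $M_1\to TA\downarrow A$ of two-sided discrete fibrations induced
by $M_1\to UX_1\to(U\real X)^{[1]}$.  By Lemma~\ref{lem:real}, the value
of the algebra $\real X$ at a sort $b$ is the realization of the
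simplicial category $X(b)$.  Proposition~\ref{prop:key}, applied to
$M(b)$ and $X(b)$, shows that our map is an equivalence on every fibre.
So it is an equivalence.

Both $M$ and $R\Env M$ satisfy Definition~\ref{def:virtual}(i), so by
induction the unit is an equivalence on every $M_n$.  It is then an
equivalence on every $X_n=FM_n$ as well.  If $M$ is normalized, then so
is $R\Env M$, and therefore $\Env M$ is full by
Proposition~\ref{prop:R}.
\end{proof}

The theorem allows us to describe virtual algebras without mentioning
any axioms for composition.

\begin{definition}
A map of pairs $f\colon(A,C)\to(A',C')$ is a \textbf{virtual
equivalence} if $A\to A'$ is an equivalence, and
\[
C\bigl(\omega(a_1,\dots,a_n),a\bigr)\longrightarrow
C'\bigl(\omega(fa_1,\dots,fa_n),fa\bigr)
\]
is an equivalence for every operation $\omega$ and all objects
$a_1,\dots,a_n,a$ of $A$ of the appropriate sorts.
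\end{definition}

\begin{theorem}\label{thm:universal}
The functor $R$ exhibits $\Virt$ as the localization of $\fPair$ at the
virtual equivalences.  A full pair $Z$ is an envelope of a virtual
algebra if and only if $\Map(Z,-)$ inverts the virtual equivalences of
full pairs.  The same statements hold for $\Mult$ and $\Pair$.
\end{theorem}
\begin{proof}
A map of $T$-multicategories is an equivalence just when it is so on $A$
and on all the spaces $M(\sigma,a)$.  So by Lemma~\ref{lem:terms} and
Proposition~\ref{prop:R}, the maps inverted by $R$ are exactly the
virtual equivalences.  Any functor with a fully faithful left adjoint is
the localization at the maps that it inverts.

By adjunction, $\Map(\Env M,-)$ inverts virtual equivalences.
Conversely, suppose that $\Map(Z,-)$ does so.  The counit
$\Env RZ\to Z$ is a virtual equivalence by Theorem~\ref{thm:complete}.
It is therefore inverted by mapping out of its domain and by mapping out
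of its codomain, so it is an equivalence.
\end{proof}

In particular, a notion of generalized multicategory which is complete
for a given doctrine is unique.

\begin{corollary}\label{cor:unique}
Let $R'\colon\fPair\to\mathcal V$ be a functor which has a fully
faithful left adjoint and inverts exactly the virtual equivalences.
Then there is a unique equivalence $\mathcal V\simeq\Virt$ under
$\fPair$.\qed
\end{corollary}

We can also say which pairs are envelopes in terms of generators.  For
an operation $\omega$, let $G_\omega$ be the pair freely generated by
objects $a_1,\dots,a_n,a$ of its first component and a morphism
$\omega(a_1,\dots,a_n)\to a$ of its second.

\begin{corollary}
The image of $\Env\colon\Mult\to\Pair$ is the closure under colimits of
the pairs $(K,FK)$, for $K\in\K$, and the pairs $G_\omega$.  In
particular, $\Mult$ is presentable.
\end{corollary}
\begin{proof}
We may let $K$ run through a small set of generators of $\K$.  The
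closure is then presentable, and is coreflective in $\Pair$.  By
definition, a map is a virtual equivalence just when it is inverted by
mapping out of all the listed pairs.  So the closure lies in the image,
by Theorem~\ref{thm:universal}.  Moreover, the coreflection of any
envelope into the closure is a virtual equivalence between envelopes,
and hence is an equivalence.
\end{proof}

Finally, functoriality in the doctrine is now formal.  A \textbf{map of
doctrines} is a 2-functor $\calL\to\calL'$ preserving finite products,
together with a compatible functor $B\to B'$.

\begin{corollary}
A map of doctrines $f$ induces a functor $\Virt'\to\Virt$, compatible
with restriction of pairs, and this functor has a left adjoint.
\end{corollary}
\begin{proof}
The restriction $f^*\colon\fPair'\to\fPair$ preserves virtual
equivalences, so it descends to the localizations.  It has a left
adjoint $f_!$, obtained by applying the left adjoint of
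$\Pair'\to\Pair$ and replacing the first component by its full image.
By Theorem~\ref{thm:universal} and adjunction, $f_!$ takes envelopes to
envelopes.  Its restriction to envelopes is the required left adjoint.
\end{proof}

\section{Representability}\label{sec:rep}

Every algebra $C$ has an underlying virtual algebra $VC=R(UC,C)$.  The
functor $V\colon\Alg\to\Virt$ has a left adjoint $E$, which takes $M$ to
the algebra $\real X$ in its envelope.  We now ask how to recognize
algebras, and their morphisms, among virtual algebras.  The definition
is the expected one~\cite{Her00}.

\begin{definition}\label{def:rep}
Let $M$ be a virtual algebra.  A morphism $u\in M(\sigma,a)$ is
\textbf{universal} if acting on $u$ gives an equivalence
$A(a,a')\to M(\sigma,a')$ for every $a'$.  We call $M$
\textbf{representable} if
\begin{enumerate}
\item every $\sigma\in TA$ is the source of a universal morphism, and
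\item a composite $v\circ\omega(u_1,\dots,u_n)$ is universal whenever
  $v$ and all the $u_k$ are universal.
\end{enumerate}
\end{definition}

These conditions involve no coherence data.  Nevertheless they produce
all of the coherence that the doctrine demands.

\begin{theorem}\label{thm:rep}
For every doctrine, $V$ is an equivalence from $\Alg$ to the subcategory
of $\Virt$ consisting of the representable virtual algebras and the maps
that preserve universal morphisms.
\end{theorem}
\begin{proof}
The universal morphisms of $VC$ are those that are invertible in $C$.
So $VC$ is representable, and $V$ takes values in the stated
subcategory.

Let $M$ be representable, and put $D=EM$.  By
Theorem~\ref{thm:complete} we may regard $A$ as a full subcategory of
$D$, with $M=R(A,D)$.  The universal morphisms are then the reflections
into $A$.  Every object of $D$ comes from $TA$, by Lemma~\ref{lem:real},
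so Definition~\ref{def:rep}(i) says that $A$ is reflective in $D$ at
each sort.  Let $S$ be the class of morphisms inverted by the
reflectors.

We claim that $S$ is closed under the operations.  If the
$u_k\colon x_k\to a_k$ are reflections, choose a reflection $v$ of
$\omega(a_1,\dots,a_n)$.  Both $v$ and $v\circ\omega(u_1,\dots,u_n)$ are
reflections, by Definition~\ref{def:rep}(ii), so
$\omega(u_1,\dots,u_n)$ lies in $S$.  Now let $f_k\colon y_k\to x_k$ be
arbitrary morphisms in $S$, and choose reflections $u_k$ of the $x_k$.
Each $u_kf_k$ is again a reflection.  Thus $\omega(u_1,\dots,u_n)$ and
$\omega(u_1f_1,\dots,u_nf_n)$ both lie in $S$, and hence so does
$\omega(f_1,\dots,f_n)$.

It follows that $(D,S)$ is an algebra in the 2-category of relative
categories.  The objects of this 2-category are categories with a
subcategory containing all equivalences, its 1-cells are the functors
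preserving these subcategories, and its 2-cells are all natural
transformations.  Localization is left 2-adjoint to the inclusion of
$\Cat$, and it preserves finite products because $\Cat$ is cartesian
closed.  By Lemma~\ref{lem:transport} there is an algebra map $D\to C$
which is universal among algebra maps inverting $S$, and which at each
sort is the localization at $S$.

Since $A$ is the corresponding reflective subcategory, the composite
$A\to UC$ is an equivalence, as is $D(x,a)\to C(x,a)$ for $a\in A$.  So
$(A,D)\to(UC,C)$ is a virtual equivalence, and $M\simeq VC$.

It remains to consider morphisms.  For any algebra $C'$, the space
$\Map(C,C')$ is the subspace of $\Map(D,C')\simeq\Map(M,VC')$ consisting
of the maps that invert $S$.  A map inverts $S$ just when it inverts the
reflections, that is, when its transpose preserves universal morphisms.
Now take $M=VC_0$ for an algebra $C_0$.  The counit $D\to C_0$ inverts
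$S$, and the induced map $C\to C_0$ is an equivalence, since both have
underlying object $A$.  Hence $V$ identifies $\Map(C_0,C')$ with the
space of maps $VC_0\to VC'$ preserving universal morphisms.
\end{proof}

To state the monadicity theorem we need 2-cells.  The category $\Pair$
is a 2-category, with cotensors $(A,C)^K=(A^K,C^K)$ for $K\in\Cat$.  We
regard $\Virt$, by way of $\Env$, as a full sub-2-category of it.

\begin{lemma}\label{lem:2cells}
The adjunctions $\Env\dashv R$ and $E\dashv V$ are 2-adjunctions.  A
2-cell of $\Virt$ is invertible if its component in $\K$ is invertible.
\end{lemma}
\begin{proof}
A mapping space in $C^K$ is an end of mapping spaces in $C$, and the
operations of $C^K$ are pointwise.  So cotensors preserve virtual
equivalences.  It follows that the hom-\emph{category} functor
$\Pair(\Env M,-)$ inverts virtual equivalences, which gives the first
2-adjunction.  The second is its composite with the 2-adjunction between
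$(A,C)\mapsto C$ and $C\mapsto(UC,C)$.

A 2-cell between maps $\Env M\to(A,C)$ whose first component is
invertible is a map $\Env M\to(A,C^{[1]})$, where $A$ is mapped to the
identity arrows.  The diagonal $(A,C)\to(A,C^{[1]})$ is a virtual
equivalence, because $C\to C^{[1]}$ is fully faithful.  So the map
factors through $(A,C)$, and the 2-cell is invertible.
\end{proof}

Recall that a 2-monad is \textbf{lax-idempotent} if the multiplication
of each free algebra is left adjoint to the unit at that algebra, with
invertible counit; see~\cite{KL97}, and \cite{AB26} for the higher
categorical theory.

\begin{theorem}\label{thm:monadic}
For every doctrine, $V\colon\Alg\to\Virt$ preserves sifted colimits and
is monadic, and the 2-monad $VE$ is lax-idempotent.
\end{theorem}
\begin{proof}
For an algebra $C$, put $D=EVC$.  We have a fully faithful map
$i\colon UC\to UD$ and a counit $\epsilon\colon D\to C$, with
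$\epsilon i\simeq1$.  The map $(UC,D)\to(UC,C)$ is a virtual
equivalence, and every object of $D$ comes from $TUC$.  So $\epsilon$ is
left adjoint to $i$ at each sort.

Let $Z\subset UD^{[1]}$ be the full subcategory of arrows $x\to iy$
inverted by $\epsilon$.  These are the reflections into $UC$, so the
source map $Z\to UD$ is an equivalence.  The target map therefore gives
a map $r\colon UD\to UC$ and a 2-cell $u\colon1\to ir$, for which
$\epsilon u$ and $ui$ are invertible.  The subcategory $Z$ is preserved
by maps of algebras $C\to C'$, so $r$ and $u$ are natural in $C$.

Now let $C$ be the colimit of a sifted diagram $(C_j)$, and let $D'$ be
the colimit of the algebras $D_j=EVC_j$.  Since $U$ and $-\times[1]$
preserve these colimits, the data above induce maps $i\colon UC\to UD'$,
$\epsilon\colon D'\to C$ and $r\colon UD'\to UC$ with
$\epsilon i\simeq1$, and a 2-cell $u\colon1\to ir$.  Every object of a
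colimit of categories comes from some stage, so $\epsilon u$ and $ui$
are still invertible.  The first of these gives $\epsilon\simeq r$.

By the criterion for reflections, $\epsilon$ is left adjoint to $i$ with
invertible counit.  So $(UC,D')\to(UC,C)$ is a virtual equivalence.  But
$(UC,D')$ is the colimit of the pairs $\Env VC_j$, and $\Mult$ is
coreflective in $\Pair$.  Hence the colimit of the $VC_j$ in $\Mult$ is
$R(UC,D')\simeq VC$, and this lies in $\Virt$.  Thus $V$ preserves
sifted colimits.  It is conservative because $U$ is, so it is monadic by
the Barr--Beck theorem \cite[4.7.3.5]{HA}.

For the last statement we return to a single algebra $C$, and show that
$V\epsilon\colon VD\to VC$ is left adjoint to the unit
$\bar\imath\colon VC\to VD$.  This unit is the image under $R$ of
$(UC,D)\to(UD,D)$.  Consider the source and target maps of pairs
\[
(UD,D)\longleftarrow(Z,D^{[1]})\longrightarrow(UC,D).
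\]
We claim that the first is a virtual equivalence.  Let $f\colon x\to x'$
be obtained by applying an operation to objects of $Z$, and let
$g\colon z\to iy$ lie in $Z$.  Since $\epsilon$ is an algebra map, it
inverts $f$.  So $D(x',iy)\to D(x,iy)$ is an equivalence, and
\[
D^{[1]}(f,g)=D(x,z)\times_{D(x,iy)}D(x',iy)\simeq D(x,z),
\]
as claimed.

Applying $R$ to these maps, and to the 2-cell from source to target, we
obtain $\bar r\colon VD\to VC$ and $\bar u\colon1\to\bar\imath\bar r$.
Their components in $\K$ are $r$ and $u$.  By Lemma~\ref{lem:2cells},
$(V\epsilon)\bar u$ and $\bar u\bar\imath$ are invertible.  Since
$(V\epsilon)\bar\imath\simeq1$, we get $V\epsilon\simeq\bar r$, and the
criterion for reflections gives $V\epsilon\dashv\bar\imath$ with
invertible counit.  Taking $C=EM$ shows that $VE$ is lax-idempotent.
\end{proof}

\section{Infinitary operations}\label{sec:infinitary}

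Definition~\ref{def:virtual} and Proposition~\ref{prop:R} make sense for
theories with infinite products.  In the proof of
Theorem~\ref{thm:complete}, finiteness was used only to know that the
realization of a simplicial algebra is computed at each sort.  One might
hope to remove this hypothesis by a better argument, but that is not
possible.

Consider the ordinary theory with a constant $c$, binary operations
$k_n$ for $n\in\mathbb N$, and one $\mathbb N$-ary operation $w$,
subject to
\[
k_n(x,x)=k_{n+1}(c,x).
\]
Its free algebra in $\Cat$ on a set is the usual free algebra in $\Set$.
(For a countable set it is representable, and any set is an
$\aleph_1$-filtered colimit of countable ones.)  So the nerve of a
$T$-category in $\Set$ is a $T$-multicategory.

\begin{proposition}\label{prop:counter}
This theory has a virtual algebra with two objects which is not of the
form $R(A,C)$ for any pair.
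\end{proposition}
\begin{proof}
Write $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, and let
$H=\{c,a,z,\bot\}\amalg\overline{\mathbb N}$.  Define
\[
k_n(a,a)=n+1,\qquad k_n(c,a)=k_n(a,c)=n,\qquad k_n(c,c)=\infty.
\]
Let $w(d_0,d_1,\dots)=z$ if all the $d_j$ lie in $\overline{\mathbb N}$
and have supremum $\infty$.  Let all other values of the operations be
$\bot$.  The equations hold, so $H$ is an algebra.  Put
\[
\rho=\{(c,c),(c,a),(a,a),(z,z)\}\ \cup\
\{(d,e)\in\overline{\mathbb N}^2\mid e\le d+1\}\ \cup\ (H\times\{\bot\}).
\]

We check that $\rho$ is a subalgebra of $H\times H$.  Apply an operation
to pairs $(d_j,e_j)\in\rho$.  We may assume that the second component of
the result is not $\bot$.  For $k_n$, this means that the $e_j$, and
hence the $d_j$, lie in $\{c,a\}$.  If both $e_j$ are $c$, the result is
$(\infty,\infty)$.  Otherwise its first component is at least $n$ and
its second is at most $n+1$.  For $w$, the $e_j$ lie in
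$\overline{\mathbb N}$ and have supremum $\infty$.  The same is then
true of the $d_j$, and the result is $(z,z)$.

Let $A=\{a,z\}$, let $\mathrm{ev}\colon TA\to H$ be evaluation, and put
\[
M_1=\{(\sigma,x)\in TA\times A\mid(\mathrm{ev}\,\sigma,x)\in\rho\}.
\]
This relation contains $(\eta x',x)$ just when $x'=x$.  It is closed
under composition.  Indeed, the source and target of any element of
$TM_1$ evaluate to a pair in $\rho$, because $\rho$ is a subalgebra; and
the sets $\{c,a\}$ and $\{z\}$ of $\rho$-predecessors of $a$ and $z$ are
themselves closed under $\rho$-predecessors.  The associativity and unit
laws are automatic for a relation, so we have a virtual algebra $M$.

Suppose that $M\simeq R(A,C)$.  Then $C$ has a morphism $c\to a$.
Writing $x_n=k_n(c,a)$, we obtain morphisms
$x_n\to k_n(a,a)\simeq x_{n+1}$, and hence morphisms $x_0\to x_n$ for
all $n$.  Since $w(0,1,2,\dots)=z$ in $H$, there are morphisms
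\[
w(x_0,x_0,x_0,\dots)\longrightarrow w(x_0,x_1,x_2,\dots)\longrightarrow z
\]
in $C$.  But $w(0,0,0,\dots)=\bot$ in $H$, so $M$ has no morphism from
$w(x_0,x_0,x_0,\dots)$ to $z$.  This is a contradiction.
\end{proof}

\begin{remark}\label{rmk:layers}
If we omit $w$ and $z$, the theory is finitary and
Theorem~\ref{thm:complete} applies.  The relation $\rho$ then shows that
any path from $x_0$ to $x_n$ in the simplicial set $TM_\bullet$ has at
least $n$ edges.  So there is no bound on the number of layers in a
morphism of the envelope, even though by the theorem one layer always
suffices when the target lies in $A$.
\end{remark}

\appendix

\section{Comparisons with earlier definitions}\label{sec:compare}

We now relate our results to the existing notions of generalized
multicategory.  For the ordinary ones we apply
Proposition~\ref{prop:key} directly, which has the advantage of
producing strict algebras.  For the higher ones we use
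Corollary~\ref{cor:unique}.

\subsection{Burroni's $T$-categories}

Let $T$ be a monad on an ordinary category with pullbacks.  A
\emph{$T$-category}~\cite{Bur71} is a span $TA\leftarrow M_1\to A$ with
a unit $A\to M_1$ and a composition $TM_1\times_{TA}M_1\to M_1$,
satisfying the evident source, target, unit and associativity laws.  By
\cite[\S3]{FL25} it has a nerve, which is a strict $T$-simplicial object
with $M_{n+1}=TM_n\times_{TA}M_1$.

\begin{theorem}
Let $T$ be a finitary monad on $\Set$, and let $M$ be a $T$-category
with set of objects $A$.  Then there is a category $C$ internal to
$T$-algebras, with algebra of objects $TA$, and there are bijections
$M(\sigma,a)\cong C(\sigma,\eta a)$ preserving units and composition.
\end{theorem}
\begin{proof}
Let $C$ be the fundamental category of the simplicial $T$-algebra
$X=TM_\bullet$.  The fundamental category functor preserves finite
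products, so $C$ is internal to $T$-algebras, and the map from $X_1$ to
the morphisms of $C$ is a homomorphism.  By Proposition~\ref{prop:key},
the space $\real X(\sigma,\eta a)$ is equivalent to the set
$M(\sigma,a)$.  Since $C$ is the homotopy category of $\real X$, this
gives the bijections.  Units go to degenerate edges.  A composable pair
$(\xi,m)\in M_2$ gives a 2-simplex of $X$ whose faces are $\xi$ and the
images of $m$ and of the composite, so composition is preserved.
\end{proof}

\subsection{Monads on profunctors}

In this subsection all categories are ordinary, and all 2-categorical
notions are strict.  Let $\Prof$ be the equipment of small categories,
functors and profunctors.  Let $T$ be a normal monad on $\Prof$ in the
sense of~\cite{CS10}.  Thus $T$ acts on profunctors and on cells of
every arity, and preserves hom-profunctors.  It also preserves
restrictions of profunctors along functors \cite[\S7]{CS10}.  We do not
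assume that it preserves composites, or that it is horizontally strong.

A \emph{$T$-monoid} consists of a category $A$, a functor
$M\colon(TA)^{\op}\times A\to\Set$, units $1_a\in M(\eta a,a)$, and a
composition cell
\[
\gamma\colon M(\sigma,a)\times TM(\Sigma,\sigma)\to M(\mu\Sigma,a),
\qquad(m,\theta)\mapsto m\circ\theta.
\]
The axioms are
\[
1_a\circ\eta_M(m)=m,\qquad m\circ(T1)_\sigma=m,\qquad
m\circ(T\gamma)(\theta,\Theta)=(m\circ\theta)\circ\mu_M(\Theta).
\]

By a \emph{strict pair} we mean a functor $i\colon A\to C$ into a strict
algebra $\alpha\colon TC\to C$.  Put $q=\alpha\circ Ti$.  The profunctor
$M=C(q-,i-)$ has $TM\cong TC(Tq-,Ti-)$, and it is a $T$-monoid with
\begin{equation}\label{eq:induced}
m\circ\theta=m\cdot\alpha(\theta),
\end{equation}
where the dot is composition in $C$.  This is the restriction to $A$ of
the $T$-monoid underlying $C$ in \cite[\S9]{CS10}.  It is normalized
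just when $i$ is fully faithful.

Recall from~\cite{KL93} that a 2-monad on categories is \emph{strongly
finitary} if $TA\cong\int^nTn\times A^n$, the coend being taken over
finite sets.  These are the 2-monads of one-sorted strict doctrines.

\begin{theorem}\label{thm:CS}
Let $T$ be a normal monad on $\Prof$ whose underlying 2-monad is
strongly finitary.  Then the functor from strict pairs to $T$-monoids
has a fully faithful left adjoint.  In particular, every normalized
$T$-monoid is a full subcategory of a strict $T$-algebra.
\end{theorem}
\begin{proof}
Let $M$ be a $T$-monoid.  Let $(s,t)\colon M_1\to TA\times A$ be its
two-sided category of elements, with the universal nullary cell
$\pi_e\in M(se,te)$.  Applying $T$ gives elements
$(T\pi)_\xi\in TM(Ts\,\xi,Tt\,\xi)$, natural in $\xi\in TM_1$.  The
units of $M$, together with the functor
\[
TM_1\times_{TA}M_1\to M_1,\qquad(\xi,m)\mapsto m\circ(T\pi)_\xi,
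\]
make this span a $T$-category in Burroni's sense.  Its axioms are the
three axioms of a $T$-monoid, evaluated at components of $\pi$, $T\pi$
and $TT\pi$.  Here we use that $T$ preserves composition of cells, and
that $\eta_M(\pi_e)=(T\pi)_{\eta e}$ and
$\mu_M((TT\pi)_\Xi)=(T\pi)_{\mu\Xi}$.

Let $M_\bullet$ be its nerve, put $X=TM_\bullet$, and let
$C=\int^nX_n\times[n]$ be the strict realization.  As in
Lemma~\ref{lem:real}, this is the fundamental category of the diagonal
of the bisimplicial nerve of $X$.  So it is the homotopy category of
$\real X$, and its formation preserves finite products.  It is therefore
preserved by each functor $(-)^n$, and hence by $T$ (compare
\cite{Lac02}).

Consequently $C$ is a strict algebra, and is the realization of $X$
among strict algebras.  It comes with an algebra map $q\colon TA\to C$,
bijective on objects, and an algebra 2-cell
\[
\lambda\colon q\circ\mu\circ Ts\Longrightarrow q\circ Tt
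\colon TM_1\to C.
\]
These are universal subject to the cocycle identities
$\lambda_{s_0x}=1$ and
$\lambda_{d_1y}=\lambda_{d_0y}\cdot\lambda_{d_2y}$.  Put $i=q\eta$.

The maps $s$ and $t$ are isofibrations, so the strict pullbacks and
fibres defining $M_\bullet$ and $M(-,a)$ are also homotopy pullbacks and
fibres.  Proposition~\ref{prop:key} shows that
$m\mapsto\lambda_{\eta m}$ is a natural bijection
$M(\sigma,a)\cong C(q\sigma,ia)$.  We use it to identify the two, and
thereby identify $TM$ with $TC(Tq-,Ti-)$.  The cocycle identities say
that $1_a$ is the identity of $ia$, and that
\begin{equation}\label{eq:layer}
m\circ(T\pi)_\xi=m\cdot\lambda_\xi.
\end{equation}

We must prove~\eqref{eq:induced} for \emph{all} $\theta$, and these need
not be of the form $(T\pi)_\xi$.  Now \eqref{eq:layer} is an equation
between cells from the restriction $M(Tt-,-)$ to $M$.  Since $T$
preserves restrictions and hom-profunctors, applying $T$ to it gives
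\[
(T\gamma)(\theta,(TT\pi)_\Xi)=\theta\cdot(T\lambda)_\Xi
\qquad\text{for }\Xi\in TTM_1.
\]
Fix $m\in M(\sigma,a)$, and consider the functions
\[
\Phi\colon TC(Tq\,\Sigma,Ti\,\sigma)\to C(\alpha\,Tq\,\Sigma,ia),
\qquad\Phi(\theta)=m\circ\theta.
\]
The category $TC$ is the realization of $TX$.  So $Tq$ is bijective on
objects, and every morphism of $TC$ is a composite of morphisms $Tq(f)$
and $(T\lambda)_\Xi$.  The functions $\Phi$ are natural with respect to
the former, because $\gamma$ is a cell.  They are natural with respect
to the latter, because
\[
m\circ(\theta\cdot(T\lambda)_\Xi)
=(m\circ\theta)\circ(T\pi)_{\mu\Xi}
=(m\circ\theta)\cdot\lambda_{\mu\Xi}
=(m\circ\theta)\cdot\alpha((T\lambda)_\Xi).
\]
These equalities use, in turn, associativity, \eqref{eq:layer}, and the
fact that $\lambda$ is an algebra 2-cell.  By the Yoneda lemma,
$\Phi(\theta)=\Phi(1)\cdot\alpha(\theta)$.  The identity of $Ti\,\sigma$
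is $(T1)_\sigma$, so $\Phi(1)=m$ by the unit law.  This
proves~\eqref{eq:induced}, and so $M$ is isomorphic to the $T$-monoid of
the strict pair $(A,C)$.

Finally, consider a homomorphism from $M$ to the $T$-monoid of another
strict pair $(A',C')$.  It gives an algebra map $q'\colon TA\to C'$ and
a natural transformation $q's\Rightarrow q'\eta t$ on $M_1$, which
extends uniquely to an algebra 2-cell on $TM_1$.  The cocycle identities
for this 2-cell are equations between algebra 2-cells on the free
algebras $TA$ and $TM_2$, so they can be checked on $A$ and $M_2$.
There they hold because the homomorphism preserves units and
composition.  Hence the homomorphism is induced by a unique map of
strict pairs $(A,C)\to(A',C')$.  So $M\mapsto(A,C)$ is a left adjoint
whose unit is invertible.
\end{proof}

\subsection{$\infty$-operads}

We return to $\infty$-categories.  Let $\mathcal O$ be an
$\infty$-operad.  Let $B$ be its space of colours, and let $\calL$ be
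the opposite of the category of finitely generated free
$\mathcal O$-algebras in spaces.  The algebras of this doctrine are the
$\mathcal O$-monoidal categories, and each of its operations is an
operation of $\mathcal O$ applied to a list of variables.

\begin{proposition}
For this doctrine, $\Virt$ is equivalent to the category of
$\infty$-operads over $\mathcal O$.
\end{proposition}
\begin{proof}
For a full pair, let $R'(A,C)$ be the full suboperad of $C^\otimes$
spanned by the objects of $A$.  Its space of multimorphisms from
$a_1,\dots,a_n$ to $a$ over an operation $\omega$ of $\mathcal O$ is
$C(\omega(a_1,\dots,a_n),a)$.  So $R'$ inverts exactly the virtual
equivalences.

By \cite[\S2.2.4]{HA}, the forgetful functor from $\mathcal O$-monoidal
categories to operads over $\mathcal O$ has a left adjoint
$\Env_{\mathcal O}$, and the unit
$\mathcal Q\to\Env_{\mathcal O}\mathcal Q$ is the inclusion of a full
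suboperad.  Hence $R'$ has a left adjoint, which sends $\mathcal Q$ to
$\Env_{\mathcal O}\mathcal Q$ together with the colours of $\mathcal Q$,
and the unit of this adjunction is invertible.  Now apply
Corollary~\ref{cor:unique}.
\end{proof}

For the commutative operad this is a description of $\infty$-operads by
levelled trees, close to the known ones of \cite{Bar18,HK24}.  Its role
here is to confirm that Definition~\ref{def:virtual} extends the
established theory.

\subsection{Lawvere theories}

By a \emph{many-sorted Lawvere theory} we mean a category with finite
products, together with a full subcategory that generates it under
finite products.

\begin{proposition}
For the doctrine of finite products, $\Virt$ is equivalent to the
category of many-sorted Lawvere theories.
\end{proposition}
\begin{proof}
Lawvere theories form a coreflective subcategory of $\fPair$.  The
coreflection $R'$ replaces $C$ by the closure of $A$ under finite
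products.  A map of Lawvere theories is an equivalence just when it is
so on $A$ and on the spaces $C(a_1\times\dots\times a_n,a)$.  So $R'$
inverts exactly the virtual equivalences, and
Corollary~\ref{cor:unique} applies.
\end{proof}

\end{document}
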